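\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nl}{nl}

\title[Optimally uniform sparse sets]{Optimally uniform sparse sets and additive tuples of even length in $\Z_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=2^n$. By Parseval's identity, a set of $a=o(q)$ elements of $\Z_2^n$ has a nontrivial Fourier coefficient of size at least $(1-o(1))\sqrt a$. The classical sets attaining this bound exist only when $a$ is a power of $4$ and $a\geq q^{2/3}$. We show that, asymptotically, either restriction can be removed. The bound is attained for every integer $a$ with $a/q^{2/3}\to\infty$ and $a=o(q)$. It is also attained by explicit sets for which $a/q^{1/2}$ tends to infinity arbitrarily slowly, and the exponent $1/2$ is best possible. For these sizes and every even $k\geq4$, we deduce that the minimum number of additive $k$-tuples in an $a$-element set is $a^k/q+(1+o(1))a^{k/2}$. Huczynska, Rakhmonov and Yip recently found the minimum for odd $k$ and left even $k$ open. We also obtain functions $\Z_2^m\to\Z_2^{(1-o(1))m}$ whose nonlinearity asymptotically meets the covering radius bound, and binary linear codes of length $N$ with $N^{2-o(1)}$ words and minimum distance $N/2-(1/2+o(1))\sqrt N$. The second term of this distance is optimal even among nonlinear codes.
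\end{abstract}

\maketitle

\section{Introduction}

The problem of making all nontrivial Fourier coefficients of a set small has been studied independently in several fields. Design theorists know it through difference sets \cite{Man65,McF73}, and engineers through families of signals with low correlation \cite{Gol68,Wel74}. In coding theory it governs the covering radius of the first-order Reed--Muller code \cite{PW83}, and in cryptography it governs resistance to linear attacks \cite{CV95}. Carlet's book \cite{Car21} describes many of these connections. In $\Z_2^n$ they all lead to one quantity. We write $q\coloneqq2^n$ throughout.

\begin{definition}
For $A\subseteq\Z_2^n$ and a character $\chi$ of $\Z_2^n$, let $\widehat A(\chi)\coloneqq\sum_{x\in A}\chi(x)$, and let
\[
\lambda(A)\coloneqq\max_{\chi\neq1}|\widehat A(\chi)|.
\]
\end{definition}

Thus $\lambda(A)$ is the largest imbalance of $A$ between a hyperplane and its complement. Since $\sum_{\chi\ne1}\widehat A(\chi)^2=|A|(q-|A|)$, it obeys the following classical estimate, which is a case of the Welch bound \cite{Wel74}.

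\begin{prop}[Parseval bound]\label{prop:parseval}
If $A\subseteq\Z_2^n$ has size $a$, then $\lambda(A)^2\geq a(q-a)/(q-1)$.
\end{prop}

Equality holds exactly for difference sets. Mann \cite{Man65} proved that a nontrivial difference set in $\Z_2^n$ has $n$ even and $a=(q\pm\sqrt q)/2$, so for other sizes one can only hope for asymptotic equality. For $a=q/2$ this was established by Schmidt \cite{Sch19}, in his proof of conjectures of Patterson and Wiedemann \cite{PW83} and of Dobbertin \cite{Dob95}.

We are concerned with sparse sets, $a=o(q)$, for which the bound reads $\lambda(A)\geq(1-o(1))\sqrt a$. A random set misses it by a factor of order $\sqrt n$. The graph of a vectorial bent function has $\lambda(A)=\sqrt a$, but by a theorem of Nyberg \cite{Nyb91} such a graph exists only if $a$ is a power of $4$ and $a\geq q^{2/3}$. The sets arising from the small Kasami codes have size about $q^{2/3}$ as well. At smaller powers of $q$, the best asymptotic bound that we know of is $\lambda(A)\le\sqrt{2a}$, given by Gold's functions \cite{Gol68} when $a\geq\sqrt q$ is an odd power of $2$.

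Our main result shows that neither of Nyberg's two conditions is needed for asymptotic equality.

\begin{thm}\label{thm:main}
For every $\eps>0$ there are positive integers $C$ and $e$ with the following property. Let $n\geq1$, and let $a\leq q/C$ be an integer satisfying one of these conditions:
\begin{enumerate}[label=\arabic*)]
\item $a\geq Cq^{1/2}$ and $a$ is a power of $4^e$;
\item $a\geq Cq^{2/3}$.
\end{enumerate}
Then there is a set $A\subseteq\Z_2^n$ with $|A|=a$ and $\lambda(A)\leq(1+\eps)\sqrt a$.
\end{thm}

In every dimension, the first case covers all sizes above $\sqrt q$ up to a bounded factor. The exponent $1/2$ cannot be lowered: if $c<\sqrt2$ and $\eps$ is small, then the conclusion fails for all large $a\leq c\sqrt q$ (Proposition~\ref{prop:below}).

The sets in the first case are explicit. They are unions of slices whose Fourier transforms have disjoint supports, a principle due to McFarland \cite{McF73} and developed by Davis and Jedwab \cite{DJ97}. McFarland's slices are subspaces. Ours are graphs of Gold functions, and this takes us below $q^{2/3}$. One degenerate slice is replaced, as in Dobbertin's construction \cite{Dob95}.

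The second case needs a different method, because $\sqrt a$ may be far from a power of $2$. We first construct \emph{signed} sets of every large size with almost optimal Fourier coefficients. Here we follow Schmidt \cite{Sch19} in combining Gauss sums with Spencer's discrepancy theorem, but we prescribe the phases of the Gauss sums using a theorem of Rojas-Le\'on \cite{RL}. The central step is to eliminate the signs. We replace each point of a signed set by the graph of a binary quadratic form, chosen so that the Arf invariant of the form supplies the sign. The graphs overlap, and we move the repeated points along lines in a way that barely changes the Fourier transform.

\subsection{Additive \texorpdfstring{$k$}{k}-tuples for even \texorpdfstring{$k$}{k}}
For $A\subseteq\Z_2^n$, let $r_k(A)$ be the number of $(x_1,\dots,x_k)\in A^k$ with $x_1+\dots+x_k=0$, and let
\[
\mu_k(a)\coloneqq\min\{r_k(A):A\subseteq\Z_2^n,\ |A|=a\}.
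\]
Samotij and Sudakov \cite{SS16} determined $\mu_3(a)$. Huczynska, Rakhmonov and Yip \cite{HRY26} proved a majorization theorem which identifies a maximizer of $r_k$ for every $k$, and which gives $\mu_k(a)$ for every odd $k$. They pointed out that their method does not reach the minimum for even $k$, and that an exact answer for $k=4$ would determine the largest size of a Sidon set in $\Z_2^n$. That size has order $\sqrt q$, with an unknown constant; see \cite{CP}.

For even $k$, every $a$-element set satisfies $r_k(A)\geq a^k/q$, so the problem is to find the least possible excess over $a^k/q$. For a large sparse random set the expected excess is asymptotic to $(k-1)!!\,a^{k/2}$. We show that the optimal constant is $1$.

\begin{thm}\label{thm:tuples}
Let $k\geq4$ be even and let $\eps>0$. There are positive integers $C$ and $e$ such that
\[
(1-\eps)a^{k/2}\leq\mu_k(a)-\frac{a^k}{q}=\mu_k(q-a)-\frac{(q-a)^k}{q}\leq(1+\eps)a^{k/2}
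\]
whenever $a\leq q/C$ satisfies condition 1) or 2) of Theorem~\ref{thm:main}.
\end{thm}

For $k=4$ this determines the second term of the minimum additive energy. The corresponding constant is $3$ for large $a=o(\sqrt q)$, so it falls from $3$ to $1$ at the scale of the largest Sidon sets. We do not settle the Sidon problem itself; Remark~\ref{rem:open} lists the sizes that our results omit.

\subsection{Nonlinearity and linear codes}
The \emph{nonlinearity} $\nl(\Phi)$ of a function $\Phi:\Z_2^m\to\Z_2^s$ is the least Hamming distance between a nontrivial linear combination of its coordinates and an affine function. The covering radius bound states that $\nl(\Phi)\leq2^{m-1}-2^{m/2-1}$. Equality forces $s\leq m/2$ \cite{Nyb91}, and for $s=m$ the second term can be multiplied by $\sqrt2$ \cite{CV95}. Whether the bound can be improved for $m/2<s<m$ is a long-standing question; see \cite{Car15}. We show that no improvement of the constant is valid throughout this range.

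\begin{thm}\label{thm:nonlinearity}
Let $e\geq1$, let $m$ be a positive multiple of $2e$, and let $1\leq s\leq m-e$. There is an explicit function $\Phi:\Z_2^m\to\Z_2^s$ with
\[
\nl(\Phi)\geq2^{m-1}-\bigl(1+2^{1-e/2}\bigr)2^{m/2-1}.
\]
\end{thm}

Kerdock's codes \cite{Ker72} have length $N$, size $N^2$ and minimum distance $N/2-\sqrt N/2$, and they are nonlinear. Linear codes can approach these parameters.

\begin{cor}\label{cor:codes}
Let $e\geq2$, and let $N>1$ be a power of $4^e$. There is a binary linear code of length $N$ with $2^{1-e}N^2$ words and minimum distance at least
\[
\frac N2-\Bigl(\frac12+2^{-e/2}\Bigr)\sqrt N.
\]
If $e\to\infty$ and $N\geq16^e$, then every binary code of this length and size, linear or not, has minimum distance at most $N/2-(1/2-o(1))\sqrt N$.
\end{cor}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the three results that we quote. Section~\ref{sec:construction} contains the constructions and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:nonlinearity} and Corollary~\ref{cor:codes} are proved in Section~\ref{sec:app}. In Section~\ref{sec:extremal} we prove Theorem~\ref{thm:tuples}, show that the exponent $1/2$ is sharp, and describe the sets that nearly minimize $r_k$.

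\section{Notation and preliminaries}\label{sec:prelim}

For a real function $f$ on an elementary abelian $2$-group, we write $\widehat f(\chi)\coloneqq\sum_xf(x)\chi(x)$ and $\|\widehat f\|_\infty\coloneqq\max_\chi|\widehat f(\chi)|$. This maximum includes the trivial character. The indicator function of a set $A$ is $\one_A$.

All finite fields have characteristic $2$. The canonical additive character of a finite field $F$ is $\psi_F(x)\coloneqq(-1)^{\Tr_{F/\F_2}(x)}$, and we drop the subscript when the field is clear. Every character of $(F,+)$ has the form $x\mapsto\psi(\xi x)$, and we label it by $\xi$. The map $x\mapsto\sqrt x$ is an automorphism of $F$, and
\begin{equation}\label{eq:frob}
\psi(x^2)=\psi(x).
\end{equation}

We use Weil's bound in the following form; see \cite[Theorem 2]{MM91}.

\begin{lemma}[Weil]\label{lem:weil}
Let $R\in F(X)$ have a pole of odd order at infinity. If its poles over $\overline F$, including infinity, have orders $d_1,\dots,d_s$, then
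\[
\Bigl|\sum_{x}\psi(R(x))\Bigr|\leq\Bigl(\sum_{i=1}^s(d_i+1)-2\Bigr)\sqrt{|F|},
\]
where $x$ runs over the elements of $F$ that are not poles.
\end{lemma}

For a character $\rho$ of $F^\times$, the Gauss sum is $\Gamma(\rho)\coloneqq\sum_{x\neq0}\rho(x)\psi(x)$. It has modulus $\sqrt{|F|}$ if $\rho\neq1$, and it equals $-1$ if $\rho=1$. As $\psi$ is real, $\Gamma(\overline\rho)=\overline{\Gamma(\rho)}$. The next statement is the case of \cite[Corollary 2]{RL} with base field $\F_2$.

\begin{lemma}[Rojas-Le\'on]\label{lem:gauss}
Let $d_1<\dots<d_s$ be odd positive integers with least common multiple $d$. Let $\rho$ run over the characters of $\F_{2^m}^\times$ with $\rho^d\neq1$. As $m\to\infty$, the points
$2^{-m/2}\bigl(\Gamma(\rho^{d_1}),\dots,\Gamma(\rho^{d_s})\bigr)$
become equidistributed in the product of $s$ unit circles.
\end{lemma}

The last lemma is Spencer's theorem \cite[Theorem 7]{Spe85}, combined with the bound on linear discrepancy in terms of hereditary discrepancy due to Lov\'asz, Spencer and Vesztergombi \cite{LSV86}.

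\begin{lemma}[Spencer]\label{lem:spencer}
Let $H$ be a $Q\times t$ matrix with entries in $[-1,1]$, where $1\leq t\leq Q$, and let $y\in\R^t$. There is a vector $y'$ with $y_i'\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}$ for all $i$ and
\[
\|H(y-y')\|_\infty=O\Bigl(\sqrt{t\log(2Q/t)}\Bigr).
\]
The implied constant is absolute.
\end{lemma}

\section{The constructions and proof of the main theorem}\label{sec:construction}

\subsection{Sets of size close to \texorpdfstring{$\sqrt q$}{sqrt q}}
The first case of Theorem~\ref{thm:main} comes from the following function.

\begin{prop}\label{prop:gold}
Let $e\geq1$, let $m$ be a positive multiple of $2e$, and let $1\leq s\leq m-e$. There is a function $\Phi:\Z_2^m\to\Z_2^s$ whose graph $A\subseteq\Z_2^{m+s}$ satisfies $\lambda(A)\leq(1+2^{1-e/2})2^{m/2}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:gold}]
Composing $\Phi$ with a linear surjection does not increase $\lambda(A)$, so we may assume that $s=m-e$. Write $m=e(d+1)$ with $d$ odd. Let $F$ be the field of order $M\coloneqq2^e$, let $L$ be its extension of degree $d$, and define
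\[
\Phi:L\times F\to L,\qquad
\Phi(x,t)\coloneqq
\begin{cases}
t\,x^{M+1}&\text{if }t\neq0,\\
x^3&\text{if }t=0.
\end{cases}
\]
We first recall the evaluation of Gold's sum $S(y)\coloneqq\sum_{x\in L}\psi_L(x^{M+1}+yx)$. We have
\[
S(y)^2=\sum_{u\in L}\psi_L(u^{M+1}+yu)\sum_{x\in L}\psi_L\bigl(x^M(u+u^{M^2})\bigr).
\]
Since $d$ is odd, the inner sum vanishes unless $u\in F$. For $u\in F$, \eqref{eq:frob} gives $\psi_L(u^{M+1}+yu)=\psi_F\bigl(u(1+\Tr_{L/F}y)\bigr)$. Hence
\begin{equation}\label{eq:gold}
S(y)^2=
\begin{cases}
2^m&\text{if }\Tr_{L/F}y=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

The Fourier coefficients of the graph are
\[
\widehat A(\xi,\kappa,\eta)=\sum_{t\in F}\psi_F(\kappa t)\sum_{x\in L}\psi_L\bigl(\eta\Phi(x,t)+\xi x\bigr).
\]
They vanish if $\eta=0$ and $(\xi,\kappa)\neq(0,0)$. Let $\eta\neq0$. As $\gcd(M+1,M^d-1)=1$, we can write $\eta=z^{M+1}$. For $t\in F^\times$ we have $\eta t=(z\sqrt t)^{M+1}$, so the inner sum equals $S\bigl(\xi/(z\sqrt t)\bigr)$. By \eqref{eq:gold}, it is nonzero only if $\sqrt t=\Tr_{L/F}(\xi/z)$. The terms with $t\neq0$ therefore contribute at most $2^{m/2}$ in total. By Lemma~\ref{lem:weil}, the term $t=0$ contributes at most $2\sqrt{|L|}=2^{1-e/2}2^{m/2}$.
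\end{proof}

\subsection{Signed sets of every size}
We now begin work on the second case.

\begin{definition}
For an integer $b\geq0$, let $\beta(b)$ be the minimum of $\|\widehat g\|_\infty$ over all finite elementary abelian $2$-groups $E$ and all $g:E\to\{0,1,-1\}$ with exactly $b$ nonzero values.
\end{definition}

Placing two such functions on different cosets of a subgroup of a larger group shows that $\beta(b+b')\leq\beta(b)+\beta(b')$. The function $(-1)^{x\cdot y}$ on $\Z_2^j\times\Z_2^j$ gives $\beta(4^j)\leq2^j$. Expanding $b'$ in base $4$, we obtain
\begin{equation}\label{eq:subadd}
\beta(b+b')\leq\beta(b)+6\sqrt{b'}.
\end{equation}

\begin{lemma}\label{lem:prime}
Fix an odd prime $p$. As $m\to\infty$, there are integers $b_m=(1+o(1))2^m/p$ with
$\beta(b_m)\leq\bigl(1+p^{-1/2}+o(1)\bigr)\sqrt{b_m}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:prime}]
Fix a small $\delta>0$. Choose a smooth function $\varphi:\R/\Z\to[0,1]$ that is supported in $(0,\frac1{2p})$ and equals $1$ on $[\delta,\frac1{2p}-\delta]$. Set
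\[
u(\theta)\coloneqq\varphi(\theta)-\varphi(\theta-\tfrac12)=\sum_{j\text{ odd}}c_j\exp(2\pi ij\theta).
\]
For $t\in\Z_p$, let $h(t)\coloneqq p^{-1/2}\bigl(\frac tp\bigr)+p^{-1}$, where $\bigl(\frac tp\bigr)$ is the Legendre symbol. The numbers $\omega_j\coloneqq\sum_th(t)\exp(-2\pi ijt/p)$ all have modulus $1$, and $\omega_{-j}=\overline{\omega_j}$. Let
\[
w(\theta)\coloneqq\sum_{t\in\Z_p}h(t)\,u(\theta-t/p)=\sum_{j\text{ odd}}c_j\omega_j\exp(2\pi ij\theta).
\]
Since $p$ is odd, these $p$ translates of $u$ have disjoint supports. Hence $|w|\leq p^{-1/2}+p^{-1}$.

Choose $J$ with $\sum_{|j|>J}|c_j|\leq\delta$, and let $Q\coloneqq2^m$. By Lemma~\ref{lem:gauss}, the proportion of characters $\rho$ of $\F_Q^\times$ satisfying
\begin{equation}\label{eq:phases}
\sum_{j\text{ odd},\ |j|\leq J}|c_j|\,\bigl|Q^{-1/2}\Gamma(\rho^j)-\omega_j\bigr|\leq\delta
\end{equation}
is bounded away from zero for large $m$. At most $Q^{2/3}$ characters have order at most $Q^{1/3}$. Thus, for large $m$, some $\rho$ of order $v>Q^{1/3}$ satisfies \eqref{eq:phases}.

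Write $\rho(x)=\exp(2\pi i\theta(x))$, and define $f:\F_Q\to[-1,1]$ by $f(0)=0$ and $f(x)=u(\theta(x))$ for $x\neq0$. For $\xi\neq0$,
\[
\widehat f(\xi)=\sum_{j\text{ odd}}c_j\Gamma(\rho^j)\exp(-2\pi ij\theta(\xi)),
\]
which differs from $\sqrt Q\,w(-\theta(\xi))$ by at most $3\delta\sqrt Q$. Also $\widehat f(0)=(Q-1)\sum_{j\text{ odd},\,v\mid j}c_j=o(1)$, because $c_j=O_{p,\delta}(j^{-4})$. Therefore $\|\widehat f\|_\infty\leq(p^{-1/2}+p^{-1}+3\delta)\sqrt Q$.

The values $\theta(x)$ are distributed equally among the multiples of $1/v$. For large $m$, it follows that $f$ is an integer outside a set of $O(\delta Q)$ points, and that $|f|=1$ at $(1/p+O(\delta))Q$ points. Round the noninteger values by Lemma~\ref{lem:spencer}, applied to the corresponding columns of the character table of $(\F_Q,+)$. We obtain $g:\F_Q\to\{0,1,-1\}$ with $(1/p+O(\delta))Q$ nonzero values and
\[
\|\widehat g\|_\infty\leq\Bigl(p^{-1/2}+p^{-1}+O\bigl(\sqrt{\delta\log(1/\delta)}\bigr)\Bigr)\sqrt Q.
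\]
The lemma follows on letting $\delta$ tend to zero sufficiently slowly with $m$.
\end{proof}

\begin{prop}\label{prop:signed}
We have $\beta(b)\leq(1+o(1))\sqrt b$ as $b\to\infty$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:signed}]
Fix a small $\delta>0$. By the prime number theorem, there is $P\geq\delta^{-2}$ such that $[(1+\delta)x,(1+2\delta)x]$ contains a prime for every $x\geq P$. Given $b$, choose $m$ with $x\coloneqq2^m/b\in[P,2P)$, and let $p$ be such a prime. Only finitely many primes occur in this way. So for large $b$, Lemma~\ref{lem:prime} gives an integer $b'$ with $(1-3\delta)b\leq b'\leq b$ and $\beta(b')\leq(1+2\delta)\sqrt b$. By \eqref{eq:subadd}, $\beta(b)\leq(1+2\delta+6\sqrt{3\delta})\sqrt b$.
\end{proof}

\subsection{Replacing signs by quadratic forms}\label{sec:forms}
In this subsection and the next, we fix $b\geq2$ and a function $g:E\to\{0,1,-1\}$ attaining $\beta(b)$. Let $M$ be a large power of $64$, and let $N$ be a power of $2$ with
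\[
M^{1/6}\leq N\leq M.
\]
Asymptotic notation refers to $M\to\infty$. It may depend on $b$ and $g$, but it is uniform in $N$.

Let $F$ be the field of order $M$, and let $F_0$ be its subfield of order $M^{1/6}$. Choose an additive subgroup $U$ of $F$ of order $N$ that contains $F_0$. Let $U^\perp\coloneqq\{y:\psi(\eta y)=1\text{ for all }\eta\in U\}$, and let $\pi:F\to W\coloneqq F/U^\perp$ be the quotient map. We work in the group
\[
G\coloneqq F\times F\times W
\]
of order $M^2N$. Its characters are $(x,z,w)\mapsto\psi(\xi x+\zeta z+\eta w)$, with $\xi,\zeta\in F$ and $\eta\in U$.

As $M$ is large, there is an additive map $\iota:E\to F$ for which $\Tr_{F/F_0}\circ\,\iota$ is injective. For each nonempty subset $J$ of the support of $g$, the rational function $\sum_{y\in J}(X+\iota(y))^{-1}$ is nonzero, so it has $O(1)$ zeros and poles. Choose $c_*\in F$ that is not a zero or a pole of any of these functions, and set
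\[
B\coloneqq\{c_*+\iota(y):g(y)\neq0\}.
\]
The $b$ elements $1/c$, for $c\in B$, are then linearly independent over $\F_2$. Hence there are $M/2^b$ elements $\gamma\in F$ such that
\begin{equation}\label{eq:gamma}
\psi(\gamma/c)=g(y)\qquad\text{for all }c=c_*+\iota(y)\in B.
\end{equation}
Fix one with $\gamma\neq0$. For $c\in B$, define
\[
Q_c(x,z)\coloneqq\frac{\gamma x^2+xz}{c}+\frac{z^2}{c^2},\qquad
Y_c\coloneqq\bigl\{\bigl(x,z,\pi(Q_c(x,z)+c)\bigr):x,z\in F\bigr\}.
\]
The Arf invariant of $Q_c$ is $\gamma/c$, which explains the choice \eqref{eq:gamma}. Finally, let $f\coloneqq\sum_{c\in B}\one_{Y_c}$.

Our calculations rest on the following consequence of \eqref{eq:frob}:
\begin{equation}\label{eq:xsum}
\sum_{x\in F}\psi\bigl(u(\gamma x^2+xz)+\xi x\bigr)=
\begin{cases}
M&\text{if }uz=\xi+\sqrt{u\gamma},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, for $u\neq0$,
\begin{equation}\label{eq:xzsum}
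\sum_{x,z\in F}\psi\bigl(u(\gamma x^2+xz)+vz^2+\xi x+\zeta z\bigr)
=M\,\psi\Bigl(\frac{(\xi+\sqrt{u\gamma})(\zeta+\sqrt v)}{u}\Bigr).
\end{equation}

\begin{lemma}\label{lem:multiset}
We have $\sum_Gf=bM^2$, and $|\widehat f(\chi)|\leq\beta(b)M$ for every nontrivial character $\chi$ of $G$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:multiset}]
Each $Y_c$ is a graph over $F^2$. So it has $M^2$ points, and its nontrivial Fourier coefficients with $\eta=0$ vanish. Let $\eta\neq0$. With $u=\eta/c$ and $v=\eta/c^2$, the argument of $\psi$ on the right of \eqref{eq:xzsum} is
\[
\frac{c\,\xi\zeta}{\eta}+\frac{\xi}{\sqrt\eta}+\zeta\sqrt{\frac{c\gamma}{\eta}}+\sqrt{\frac\gamma c}.
\]
By \eqref{eq:frob}, it follows that
\[
\widehat{Y_c}(\xi,\zeta,\eta)=M\,\psi(\xi/\sqrt\eta)\,\psi(\gamma/c)\,\psi(cs),\qquad\text{where }s\coloneqq\frac{\xi\zeta+\gamma\zeta^2}{\eta}+\eta.
\]
Summing over $c$ and using \eqref{eq:gamma}, we get $\widehat f(\xi,\zeta,\eta)=\pm M\sum_{y\in E}g(y)\psi(\iota(y)s)$. The last sum is a Fourier coefficient of $g$.
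\end{proof}

\subsection{Removing the overlaps}
The function $f$ describes a multiset. Its repeated points cannot simply be deleted, because the intersections of the graphs can have large Fourier coefficients. The next lemma shows that this happens only at characters with $\xi=0$.

For nonempty $J\subseteq B$, let $Y_J\coloneqq\bigcap_{c\in J}Y_c$ and
\[
T_J(z;\xi,\eta)\coloneqq\sum_{x\in F,\ w\in W}\one_{Y_J}(x,z,w)\,\psi(\xi x+\eta w).
\]

\begin{lemma}\label{lem:overlap}
Let $\xi\in F^\times$, $\zeta\in F$ and $\eta\in U$. Then the following hold.
\begin{enumerate}[label=\arabic*)]
\item For every nonempty $J\subseteq B$, we have $\sum_{z\in F}|T_J(z;\xi,\eta)|\leq M$.
\item If $|J|\geq2$, then $|\widehat{Y_J}(\xi,\zeta,\eta)|\leq13M^{11/12}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Expand each condition $w=\pi(Q_c(x,z)+c)$ in the characters of $W$, and sum over $w$. This gives
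\begin{equation}\label{eq:average}
T_J(z;\xi,\eta)=\mathbb E\sum_{x\in F}\psi\Bigl(u(\gamma x^2+xz)+vz^2+\xi x+\sum_{c\in J}\eta_cc\Bigr),
\end{equation}
where $\mathbb E$ is the average over all $(\eta_c)\in U^J$ with $\sum\eta_c=\eta$, and where $u=\sum\eta_c/c$ and $v=\sum\eta_c/c^2$. By \eqref{eq:xsum}, the inner sum is nonzero for exactly one $z$ if $u\neq0$. If $u=0$, it vanishes for all $z$, because $\xi\neq0$. This proves 1).

For 2), fix distinct $c,c'\in J$ and set $\kappa\coloneqq1/c+1/c'$. The group $F_0$ acts freely on the tuples in \eqref{eq:average}, with $t\in F_0$ acting by adding $t$ to both $\eta_c$ and $\eta_{c'}$. Along an orbit we have $u=u_0+\kappa t$ and $v=v_0+\kappa^2t$, so $\nu\coloneqq v+\kappa u+\zeta^2$ is constant. For $u\ne0$, the square of the argument of $\psi$ on the right of \eqref{eq:xzsum} is
\[
\frac{(\xi^2+\gamma u)(\kappa u+\nu)}{u^2}=\gamma\kappa+\frac{\xi^2\kappa+\gamma\nu}{u}+\frac{\xi^2\nu}{u^2}.
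\]
Hence \eqref{eq:xzsum} equals $M\psi(\gamma\kappa)\psi(\alpha/u)$, where $\alpha\coloneqq\xi^2\kappa+\gamma\nu+\xi\sqrt\nu$ is constant on the orbit. Since $\widehat{Y_J}(\xi,\zeta,\eta)=\sum_z\psi(\zeta z)T_J(z;\xi,\eta)$, this coefficient is an average of expressions
\begin{equation}\label{eq:orbit}
\pm\frac{M}{|F_0|}\sum_{\substack{t\in F_0\\u_0+\kappa t\neq0}}\psi_F\Bigl(\frac{\alpha}{u_0+\kappa t}+(c+c')t\Bigr).
\end{equation}
Each summand equals $\psi_{F_0}(R(t))$, where
\[
R(X)\coloneqq\Tr_{F/F_0}(c+c')\,X+\sum_{\sigma\in\mathrm{Gal}(F/F_0)}\frac{\sigma(\alpha)}{\sigma(u_0)+\sigma(\kappa)X}\in F_0(X).
\]
By the choice of $\iota$, we have $\Tr_{F/F_0}(c+c')\neq0$. Thus $R$ has a simple pole at infinity and at most six other poles, all simple. The sum in \eqref{eq:orbit} differs from the sum in Lemma~\ref{lem:weil} by at most one term, so its modulus is at most $12\sqrt{|F_0|}+1$. As $|F_0|=M^{1/6}$, this proves 2).
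\end{proof}

We now move the repeated points in the $x$-direction, since this leaves the coefficients with $\xi=0$ unchanged.

\begin{lemma}\label{lem:set}
There is a set $A_1\subseteq G$ that contains one of the graphs $Y_c$ and satisfies $|A_1|=bM^2$ and $\lambda(A_1)\leq(\beta(b)+o(1))M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:set}]
Let $S\coloneqq\bigcup_{c\in B}Y_c$ and $D\coloneqq f-\one_S$. By inclusion--exclusion,
\begin{equation}\label{eq:ie}
\one_S=\sum_{J\neq\varnothing}(-1)^{|J|-1}\one_{Y_J},\qquad
D=\sum_{|J|\geq2}(-1)^{|J|}\one_{Y_J}.
\end{equation}
Also $0\leq D\leq\sum_{|J|=2}\one_{Y_J}$.

For fixed $z$, the map $x\mapsto\gamma x^2+xz$ is at most two-to-one, because $\gamma\ne0$. Since $|U^\perp|=M/N$, each $Y_c$ has at most $2M/N$ points with given $(z,w)$. For the same reason, each $Y_J$ with $|J|=2$ has at most $2M/N$ points with given $z$. Define
\[
h(z,w)\coloneqq\frac{\sum_xD(x,z,w)}{|\{x:(x,z,w)\notin S\}|}.
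\]
For large $M$, the denominator is at least $M/2$, and so
\begin{equation}\label{eq:h}
\sum_{w\in W}h(z,w)\leq\frac{2b^2}{N}\leq1\qquad\text{for every }z\in F.
\end{equation}
Regard $h$ as a function on $G$, and set $P\coloneqq\one_S+h(1-\one_S)$. Then $0\leq P\leq1$.

\smallskip\noindent
\textit{Claim.} We have $\|\widehat P-\widehat f\|_\infty=O(M^{11/12})$.

\smallskip
The function $P-f=h-h\one_S-D$ has sum zero on every line $F\times\{(z,w)\}$, so its transform vanishes when $\xi=0$. Let $\xi\neq0$. Then $\widehat h(\xi,\zeta,\eta)=0$, as $h$ does not depend on $x$. By \eqref{eq:ie} and part 2) of Lemma~\ref{lem:overlap}, $\widehat D(\xi,\zeta,\eta)=O(M^{11/12})$.

It remains to treat $h\one_S$. Write $h(z,w)=\sum_{\eta'\in U}h_z(\eta')\psi(\eta'w)$. By \eqref{eq:h}, $|h_z(\eta')|\leq2b^2/N^2$. Part 1) of Lemma~\ref{lem:overlap} now gives
\[
\bigl|\widehat{h\one_{Y_J}}(\xi,\zeta,\eta)\bigr|
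\leq\sum_{\eta'\in U}\sum_{z\in F}|h_z(\eta')|\,|T_J(z;\xi,\eta+\eta')|
\leq\frac{2b^2M}{N}=O(M^{5/6}).
\]
Summing over $J$ in \eqref{eq:ie} proves the claim.

Form a random set $A'$ by including each point of $G$ independently, with probability given by $P$. Then $S\subseteq A'$. For every $\chi$, the difference $\widehat{A'}(\chi)-\widehat P(\chi)$ is a sum of independent variables of mean zero and modulus at most $1$. By \eqref{eq:h}, its variance is at most $\sum_Gh\leq2b^2M^{11/6}$. Bernstein's inequality shows that its modulus exceeds $M^{23/24}$ with probability $\exp(-\Omega(M^{1/12}))$.

There are at most $M^3$ characters, so some outcome has $\|\widehat{A'}-\widehat f\|_\infty=o(M)$. The trivial character gives $|A'|=bM^2+o(M)$. Add or delete $o(M)$ points outside one graph $Y_c$ to obtain a set $A_1$ of size $bM^2$. The bound on $\lambda(A_1)$ follows from Lemma~\ref{lem:multiset}.
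\end{proof}

\subsection{Sets of prescribed size}
The next lemma lets us pass from multiples of $M^2$ to arbitrary sizes.

\begin{lemma}\label{lem:trim}
Let $F$ be a field whose order $M$ is any power of $2$, and let $\pi:F\to W$ be an additive surjection. Let $Q(x,z)$ be a quadratic form over $F$ in which $xz$ has a nonzero coefficient. Suppose that $A_1\subseteq F^2\times W$ contains $Y\coloneqq\{(y,\pi(Q(y))+w_0):y\in F^2\}$ for some $w_0\in W$. Then, for every integer $0\leq t<M^2$, there is $A\subseteq A_1$ with $|A|=|A_1|-t$ and $\lambda(A)\leq\lambda(A_1)+4M$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:trim}]
Write $t=j(M-1)+t'$, with $0\le j\leq M+1$ and $0\leq t'\leq M-2$. Choose $j$ lines through the origin of $F^2$, and delete the points of $Y$ that lie over their nonzero elements. Then delete any $t'$ further points of $Y$.

A nontrivial character has the form $(x,z,\pi(w))\mapsto\psi(\xi x+\zeta z+\eta w)$ with $(\xi,\zeta,\eta)\neq0$. By \eqref{eq:frob}, its sum over the part of $Y$ above a full line has modulus $M$ if the quadratic form $\eta Q+(\xi x+\zeta z)^2$ vanishes on that line, and is zero otherwise. This form is nonzero, so it vanishes on at most two lines. The sum over all deleted points therefore has modulus at most $2M+j+t'\leq4M$.
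\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For case 1), choose $e$ with $2^{1-e/2}\leq\eps$, and take $C\geq2^e$. If $a=2^m$ satisfies 1), then $2e$ divides $m$ and $1\leq n-m\leq m-e$. Proposition~\ref{prop:gold} gives the required set.

We divide case 2) into two ranges.

\smallskip\noindent
\textit{The range $Cq^{2/3}\leq a\leq q^{12/13}$.} By Proposition~\ref{prop:signed}, there is $b_0\geq2$ such that
\[
\beta(b)+5\leq(1+\eps/2)\sqrt{b-1}\qquad\text{for all }b\geq b_0.
\]
Let $M$ be the largest power of $64$ with $b_0M^2\leq a$. Set $b\coloneqq\lceil a/M^2\rceil$ and $N\coloneqq q/M^2$. Then $b_0\leq b\leq2^{12}b_0$, so only finitely many values of $b$ occur.

If $C\geq2^{12}b_0$, then $M^2\geq q^{2/3}$, which means that $N\leq M$. Moreover, $M^2\leq q^{12/13}$ gives $N\geq M^{1/6}$. Finally, $M\geq q^{1/3}\geq C$, so we can make $M$ as large as we need by increasing $C$. Lemmas~\ref{lem:set} and~\ref{lem:trim} now yield a set $A$ of size $a$ with
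\begin{equation}\label{eq:middle}
\lambda(A)\leq(\beta(b)+5)M\leq(1+\eps/2)\sqrt a.
\end{equation}

\smallskip\noindent
\textit{The range $q^{12/13}<a\leq q/C$.} Let $R\coloneqq q/a$, so that $C\leq R<q^{1/13}$. Choose a power $q_0$ of $2$ such that $R^4\leq q_0<4R^4$ and $q/q_0=M^2$ is a power of $4$. If $C\geq64$, then $q_0^3<64R^{12}\leq q$, and so $M\geq q_0$.

Let $a_0\coloneqq\lceil a/M^2\rceil=\lceil q_0/R\rceil$. Then $q_0^{3/4}\leq a_0\leq3q_0^{3/4}$. After increasing $C$ again, we may apply \eqref{eq:middle} in an elementary abelian group $W$ of order $q_0$. This gives $A_0\subseteq W$ with $|A_0|=a_0$ and $\lambda(A_0)\leq(1+\eps/2)\sqrt{a_0}$. Take an additive surjection $\pi:\F_M\to W$, and set
\[
A_1\coloneqq\{(x,z,\pi(xz)+w):x,z\in\F_M,\ w\in A_0\}.
\]
If $\chi$ is a character of $W$ and $\chi(\pi(y))=\psi(\eta y)$, then
\[
\widehat{A_1}(\xi,\zeta,\chi)=\widehat{A_0}(\chi)\sum_{x,z}\psi(\eta xz+\xi x+\zeta z).
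\]
The sum equals $\pm M$ if $\chi\neq1$, and it vanishes if $\chi=1$ and $(\xi,\zeta)\neq(0,0)$. Thus $|A_1|=a_0M^2$ and $\lambda(A_1)=M\lambda(A_0)$. By Lemma~\ref{lem:trim}, there is a set $A$ of size $a$ with
\[
\lambda(A)\leq\bigl((1+\eps/2)\sqrt{a_0}+4\bigr)M\leq(1+\eps)\sqrt{a_0-1}\,M\leq(1+\eps)\sqrt a,
\]
where the middle inequality holds because $a_0\geq C^3$ is large.
\end{proof}

\section{Applications to nonlinearity and linear codes}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:nonlinearity}]
Let $A$ be the graph of $\Phi:\Z_2^m\to\Z_2^s$. The distances from $\eta\cdot\Phi(x)$ to the affine functions $\xi\cdot x$ and $\xi\cdot x+1$ are $2^{m-1}\mp\widehat A(\xi,\eta)/2$. Hence $\nl(\Phi)=2^{m-1}-\lambda(A)/2$, and Proposition~\ref{prop:gold} applies.
\end{proof}

The upper bound in Corollary~\ref{cor:codes} is a standard linear programming estimate; compare \cite{Lev98}. We include its short derivation.

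\begin{proof}[Proof of Corollary \ref{cor:codes}]
Write $N=2^m$, and take $\Phi$ from Theorem~\ref{thm:nonlinearity} with $s=m-e$. Consider the span of the coordinates of $\Phi$ and the affine functions. Every nonzero affine function has weight at least $N/2$, and every combination involving a coordinate of $\Phi$ has weight at least $\nl(\Phi)>0$. So this code has dimension $2m-e+1$ and the stated minimum distance.

Now let $\mathcal C\subseteq\{\pm1\}^N$ be any code with $|\mathcal C|>2N^{3/2}$ and minimum distance at least $(N-\theta\sqrt N)/2$, where $0\leq\theta\leq1$. Let $X\coloneqq\langle u,v\rangle/\sqrt N$, with $u$ and $v$ independent and uniform in $\mathcal C$. The variables
\[
X,\qquad X^2-1,\qquad X^3-(3-2/N)X
\]
are positive multiples of the first three elementary symmetric polynomials in $u_1v_1,\dots,u_Nv_N$. Their expectations are therefore sums of squares. Since
\[
(X-\theta)(X+1)^2=\bigl(X^3-(3-\tfrac2N)X\bigr)+(2-\theta)(X^2-1)+\bigl(4-2\theta-\tfrac2N\bigr)X+2(1-\theta),
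\]
the left side has expectation at least $2(1-\theta)$. It is nonpositive if $u\neq v$, and it is at most $4N^{3/2}$ if $u=v$. Hence $\theta\geq1-2N^{3/2}/|\mathcal C|$. If $|\mathcal C|=2^{1-e}N^2$ and $N\geq16^e$, this gives $\theta\geq1-2^{-e}$.
\end{proof}

\section{The minimum of \texorpdfstring{$r_k(A)$}{rk(A)} and near-minimizers when \texorpdfstring{$k$}{k} is even}\label{sec:extremal}

Let $A\subseteq\Z_2^n$ have size $a$, where $0<a<q$. By orthogonality of characters, the excess of $r_k(A)$ is
\[
\Delta_k(A)\coloneqq r_k(A)-\frac{a^k}{q}=\frac1q\sum_{\chi\neq1}\widehat A(\chi)^k.
\]
In particular, $\Delta_2(A)=a(1-a/q)$. For even $k$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Delta_2(A)^{k/2}\leq\Delta_k(A)\leq\lambda(A)^{k-2}\Delta_2(A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Passing to the complement of $A$ changes the sign of every nontrivial Fourier coefficient. It therefore preserves $\Delta_k$, which proves the equality in the statement. If $a\leq q/C$, then \eqref{eq:holder} shows that every $a$-element set has $\Delta_k(A)\geq(1-1/C)^{k/2}a^{k/2}$. This gives the lower bound for large $C$. For the upper bound, choose $\eps'>0$ with $(1+\eps')^{k-2}\leq1+\eps$, and apply \eqref{eq:holder} to the set given by Theorem~\ref{thm:main} for $\eps'$.
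\end{proof}

We next check that the exponent $1/2$ in Theorems~\ref{thm:main} and~\ref{thm:tuples} is sharp. The argument is the usual fourth moment estimate, as in \cite{CV95}.

\begin{prop}\label{prop:below}
Let $k\geq4$ be even, and suppose that $\tau\coloneqq3-2/a-a^2/q$ is positive. Then $\lambda(A)^2\geq\tau a$ and $\Delta_k(A)\geq\tau^{k/2-1}a^{k/2}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:below}]
Quadruples consisting of two equal pairs give $r_4(A)\geq3a^2-2a$, so $\Delta_4(A)\geq\tau a^2$. The first assertion follows from \eqref{eq:holder} and $\Delta_2(A)\leq a$. For the second, Jensen's inequality with weights proportional to $\widehat A(\chi)^2$ gives
\[
\Delta_k(A)\geq\frac{\Delta_4(A)^{k/2-1}}{\Delta_2(A)^{k/2-2}}\geq\tau^{k/2-1}a^{k/2}.\qedhere
\]
\end{proof}

If $a\to\infty$ and $a\leq c\sqrt q$ with $c<\sqrt2$, then $\tau\geq3-c^2-o(1)$, and $3-c^2>1$. For $k=4$, the bound on $\Delta_4$ is attained for all $a\leq2^{\lfloor n/2\rfloor}$, because the graph of $x\mapsto x^3$ on a finite field of characteristic $2$ is a Sidon set.

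For odd $k$, the minimizers found in \cite{HRY26} are built from subgroups. For even $k$, they are approximate difference sets. To state this, let $r_{A+A}(x)$ be the number of pairs in $A^2$ with sum $x$.

\begin{cor}\label{cor:structure}
Fix an even $k\geq4$, and let $n\to\infty$ with $a/q^{2/3}\to\infty$ and $a=o(q)$. If $|A|=a$ and $r_k(A)\leq\mu_k(a)+o(a^{k/2})$, then
\[
\sum_{x\neq0}\Bigl(r_{A+A}(x)-\frac{a^2}{q}\Bigr)^2=o(a^2).
\]
For $k=4$ the converse also holds.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:structure}]
The same sum over all $x$ equals $\Delta_4(A)$, and the term $x=0$ equals $\Delta_2(A)^2=(1+o(1))a^2$. So the displayed estimate is equivalent to $\Delta_4(A)\leq(1+o(1))a^2$. Since $\Delta_4(A)\leq\Delta_k(A)^{4/k}$, both assertions follow from Theorem~\ref{thm:tuples}.
\end{proof}

\begin{remark}\label{rem:open}
We have considered only sparse sets and their complements, and two sparse ranges remain open. The first is $a=O(\sqrt q)$, which contains the Sidon problem. The second consists of the sizes between $q^{1/2}$ and $q^{2/3}$ that are not close to the powers of $4^e$ in Theorem~\ref{thm:main}. To treat these by the method of Section~\ref{sec:forms}, one would need an analogue of the family $Q_c$ for the sets of Proposition~\ref{prop:gold}. We have not found one.
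\end{remark}

\end{document}
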